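\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newcommand{\St}{\mathcal{S}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\Ot}{\mathcal{O}}
\newcommand{\U}{\mathcal{F}}
\newcommand{\val}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand{\Dom}{\mathrm{Dom}\,}
\newcommand{\If}{\mathbf{if}\;}
\newcommand{\Then}{\;\mathbf{then}\;}
\newcommand{\True}{\mathsf{true}}
\newcommand{\False}{\mathsf{false}}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{postulate}{Postulate}
\renewcommand{\thepostulate}{\Roman{postulate}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Exact Exploration, One State at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

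\begin{document}
\maketitle

\begin{quote}\raggedleft\small
Begin at the beginning \dots\ and go on\\
till you come to the end: then stop.\\[1ex]
---Lewis Carroll, \textit{Alice's Adventures in Wonderland} (1865)
\end{quote}

\begin{abstract}
Blass, Dershowitz, and Gurevich refined the Abstract State Machine Theorem so that the emulating machine evaluates, in each state, exactly the terms that the given algorithm evaluates. They build the machine by recursion on sets of states. We write one down directly: each state contributes one rule, which checks that state's answers in causal order and then performs its updates.

The printed theorem needs a correction, because its hypotheses let an algorithm depend on an equality that it never tests. Our proof gives two corrected forms at once. With the hypotheses unchanged, the machine's only additional tests are equations between explored terms. The conclusion holds unchanged under a hypothesis that we show to be necessary.
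\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An \emph{abstract state machine (ASM)} is a program of guarded parallel assignments that acts on first-order structures. Gurevich \cite{G00} proved that any algorithm obeying three postulates has the same transitions as some ASM. Blass, Dershowitz, and Gurevich \cite{BDG} asked that the ASM also evaluate the same terms as the algorithm. They axiomatized a class of \emph{exacting} algorithms, and their main result, the Refined ASM Theorem \cite[Theorem~22]{BDG}, states that each of these has a clash-free ASM that is equivalent in this finer sense.

Our aim is a simpler proof. For a state $X$, list the questions that the algorithm asks, causes before effects, and record the answers. Turn this record into a chain of nested conditionals ending in the updates for $X$, and run all such chains in parallel. In a state $Y$, each chain is abandoned at the first answer that does not match. Up to that point it has asked only what the algorithm asks in $Y$, and the chain of $Y$ itself asks all of that.

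Read literally, however, the printed theorem is false (Example~\ref{ex:hidden}), over the question of who pays for an equality test. We therefore prove it in two forms. One keeps the printed conclusion, and covers every algorithm for which that conclusion is true. The other keeps the printed hypotheses, and gives the printed conclusion provided that comparing two explored values does not count as further exploration.

Section~\ref{sec:back} reviews earlier work, and Sections~\ref{sec:ax}--\ref{sec:exp} give the definitions. The correction and the proof are in Section~\ref{sec:main}. Sections~\ref{sec:part} and~\ref{sec:case} treat algorithms that hang and tests with more than two outcomes. We begin with what the new proof saves.

\section{Significance}

\paragraph{Directness.}
The proof in \cite{BDG} works with sets of states. It introduces their shared explore terms and the notions of agreeable and uniform sets, and shows by a minimal counterexample that agreeable sets are uniform. It then defines a program by recursive partitioning, and uses an exploration tree to argue termination. None of these steps occurs here. We compare two states at a time, and the program is a single formula, (\ref{eq:rule}), whose exactness follows from the two-line Lemma~\ref{lem:guard}.

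\paragraph{Self-containment.}
The earlier proof also imports the fact that updates involve only values of explored terms \cite[Lemma~21]{BDG}. We import nothing. That fact, and the transfer of updates between states, both come from one renaming of elements (Lemma~\ref{lem:block}).

\section{Background}\label{sec:back}

The ASM of \cite{G00} has one guarded rule for each pattern of equalities among a fixed finite set of terms. It evaluates all of those terms in every state. This is unacceptable when an evaluation may never return, as with division by zero or a comparison of computable reals. The difficulty in the refined theorem is thus to discover which rule applies without evaluating anything that the algorithm would leave alone.

\subsection*{Related Work}

The postulates and the notion of equivalence are those of \cite{BDG}. That paper has a shorter conference version \cite{CSL}, and its result is reported in the survey \cite{D12}. Our statement numbers and remarks on wording refer to \cite{BDG} only. We know of no proof of the theorem by other authors.

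The plan of taking one rule per state, the equality patterns, and the use of isomorphic copies are Gurevich's \cite[Section~6]{G00}. The two facts in Lemma~\ref{lem:block} are his too, and are isolated by Gurevich and Yavorskaya \cite{GY}; we only merge their proofs. Conditionals are nested to control the order of queries in the characterization theorems for interactive algorithms \cite{BG,BGRR}. It is also observed in \cite[Section~5.1]{BDG} that a given ASM can be flattened into parallel chains of conditionals. What we add is that such chains can be read directly off the Discrimination axiom, along with the correction concerning equality.

\section{Axiomatization of Algorithms}\label{sec:ax}

Fix a finite vocabulary $\U$ containing constants $\True$ and $\False$, which always have distinct values. All terms are ground, and $\val tX$ is the value of $t$ in the structure $X$.

\begin{postulate}[Sequential Time]\label{P1}
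An algorithm has a nonempty class $\St$ of \emph{states}, a nonempty subclass $\In$ of \emph{initial} states, a subclass $\Ot$ of \emph{terminal} states, and a transition function $\tau:\St\setminus\Ot\to\St$.
\end{postulate}

\begin{postulate}[Abstract State]\label{P2}
States are $\U$-structures, whose operations may be partial. The classes $\St$, $\In$, $\Ot$ are closed under isomorphism. Transitions keep the base set $\Dom X$, and an isomorphism between non-terminal states $X$ and $Y$ is also one between $\tau(X)$ and $\tau(Y)$.
\end{postulate}

We identify a state with its set of location-value pairs $f(\bar a)\mapsto b$. The \emph{update set} $\Delta(X)$ is $\tau(X)\setminus X$, or $\bot$ if $X$ is terminal. As in \cite{BDG}, $\tau(X)$ is the result of writing these updates into $X$. By Postulate~\ref{P2}, every isomorphism $\zeta$ defined on a state $X$ satisfies $\Delta(\zeta(X))=\zeta(\Delta(X))$, where $\zeta(\bot)=\bot$.

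\section{Abstract State Machines}\label{sec:asm}

\subsection{Programs}

An \emph{ASM program} is an assignment $f(\bar s):=t$, a parallel composition $[P_1\|\cdots\|P_k]$ of $k\ge0$ programs, or a conditional $\If C\Then P$. A \emph{condition} $C$ is a propositional combination of terms.

We use two conventions from \cite{BDG}. Connectives in conditions are program syntax, so only the terms that they connect count as explored \cite[footnote in Section~5.4, and Example~9]{BDG}. A term whose value is not that of $\True$ is treated as false \cite[footnote in Section~9]{BDG}. An equation $s=t$ is a term like any other. A condition that mentions a term with no value does not hold.

\subsection{Update Sets and Explore Sets}

To run $P$ in a state $X$, run all components of each parallel composition, and enter the body of a conditional just when its condition holds.

The \emph{explore set} $\Gamma_P(X)$ consists of $\True$, $\False$, the terms in the conditions evaluated, the terms $\bar s,t$ of the assignments executed, and all subterms of these.

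An executed assignment \emph{proposes} the pair $f(\val{\bar s}X)\mapsto\val tX$, and $\Delta^+_P(X)$ is the set of proposed pairs. There is a \emph{clash} if two of them give one location different values. The update set $\Delta_P(X)$ is $\bot$ if there is a clash or nothing is proposed. Otherwise it is $\Delta^+_P(X)\setminus X$.

\section{Exact Exploration}\label{sec:exp}

\begin{postulate}[Exact Exploration]\label{P3}
Each state $X$ has a finite \emph{explore set} $\Gamma(X)$ of terms, subject to three requirements.
\begin{itemize}
\item \textbf{Determination.} If each term of $\Gamma(X)$ has the same value in the state $Y$ as in $X$, then $\Delta(X)=\Delta(Y)$.
\item \textbf{Discrimination.} $\Gamma(X)$ carries a strict partial order $\prec_X$ such that, whenever $Y$ is a state and $t\in\Gamma(X)\setminus\Gamma(Y)$, some $s\prec_X t$ has the value of $\True$ in one of $X,Y$ and that of $\False$ in the other.
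\item \textbf{Limitation.} $\bigcup_{X\in\St}\Gamma(X)$ is finite.
\end{itemize}
\end{postulate}

An algorithm obeying Postulates \ref{P1}--\ref{P3} is \emph{exacting}. We take $\Gamma(X)$ to contain $\True$ and $\False$ and to be closed under subterms, as it must if it is to be the explore set of an ASM. Until Section~\ref{sec:part}, every term of $\Gamma(X)$ has a value in $X$, though other terms need not.

The \emph{answer} of $X$ to a term $t\in\Gamma(X)$ is whichever of the conditions $t$ and $\neg t$ holds in $X$. A state \emph{answers like} $X$ if it satisfies all the answers of $X$.

\section{Exacting Algorithms}\label{sec:main}

\subsection{Equivalence}

\begin{definition}[Equivalence]
An ASM $P$, with the states and initial states of a given algorithm, is \emph{equivalent} to that algorithm if $\Delta_P(X)=\Delta(X)$ and $\Gamma_P(X)=\Gamma(X)$ for all states $X$.
\end{definition}

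Say that a program $R$ \emph{serves} a state $Y$ if it has no clash there and $\Delta_R(Y)=\Delta(Y)$. For terminal $Y$, this means that $R$ proposes nothing. For other $Y$, it means that $\Delta^+_R(Y)$ is nonempty and
\[
\Delta(Y)\subseteq\Delta^+_R(Y)\subseteq\tau(Y)\;.
\]
Hence a parallel composition of one or more programs that serve $Y$ also serves $Y$.

A \emph{block over} a set $T$ of terms is a parallel composition of distinct assignments $f(\bar s):=t$, with $\bar s$ and $t$ taken from $T$.

\subsection{Hidden Comparisons}

Determination lets a step depend on the \emph{values} of explored terms, whereas a program can branch only on their answers.

\begin{example}\label{ex:hidden}
Let the nonlogical symbols be constants $a,b,c$, and let every structure with the usual logical operations be an initial state. Each step sets $c$ to true if $a$ and $b$ are equal, and to false otherwise. With $\Gamma(X)=\{\True,\False,a,b,c\}$ for all $X$, this algorithm is exacting; Discrimination is vacuous.

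Take states $X,Y$ that differ only at $b$, such that $a,b,c$ have non-Boolean values in both, and $a$ equals $b$ in $X$ alone. An equivalent ASM can test only the five listed terms, so it executes the same assignments in $X$ and $Y$. In $X$ these must include $c:=\True$, which is wrong in $Y$. So no ASM is equivalent to the algorithm.
\qed\end{example}

The recursion in \cite{BDG} splits sets of states by truth values, but stops only when their members agree on all shared explore terms. It never separates the two states above, and they do not agree. What that proof needs at its leaves is Determination with ``same values'' read as ``same answers'', and ``same updates'' as ``same assignments'':
\begin{itemize}
\item \textbf{Symbolic Determination.} \emph{For each state $X$, some block over $\Gamma(X)$ serves every state that answers like $X$.}
\end{itemize}
No weaker hypothesis can give the printed conclusion.

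\begin{proposition}\label{prop:nec}
An algorithm that has an equivalent clash-free ASM satisfies Symbolic Determination.
\end{proposition}

\begin{proof}
The assignments that the ASM executes in $X$ form a block over $\Gamma(X)$, and the conditions that it evaluates there are built from terms of $\Gamma(X)$. In a state that answers like $X$, those conditions have the same outcomes. So the ASM executes the same block, which therefore serves that state.
\end{proof}

\subsection{Guards and Blocks}

For a state $X$, list $\Gamma(X)$ without repetition as $t_1,\dots,t_n$, in an order extending $\prec_X$. Let $\ell_i$ be the answer of $X$ to $t_i$.

\begin{lemma}\label{lem:guard}
Assume Discrimination. If a state $Y$ satisfies $\ell_1,\dots,\ell_{i-1}$, then $t_i\in\Gamma(Y)$.
\end{lemma}

\begin{proof}
Otherwise some $t_j$ with $j<i$ has opposite truth values in $X$ and $Y$, and then $Y$ does not satisfy $\ell_j$.
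\end{proof}

The second lemma is needed only when we start from the printed form of Determination. Call $Y$ \emph{similar} to $X$ if the terms of $\Gamma(X)$ have values in $Y$, and two of them are equal in $Y$ just when they are equal in $X$.

\begin{lemma}\label{lem:block}
Assume Determination. For each state $X$, some block over $\Gamma(X)$ serves every state similar to $X$.
\end{lemma}

\begin{proof}
Given a similar state $Y$, rename its elements by a map $\zeta$ that sends $\val tY$ to $\val tX$ for $t\in\Gamma(X)$, and sends the remaining elements to distinct objects outside $\Dom X$. Similarity makes $\zeta$ well defined and injective. The copy $\zeta(Y)$ is a state that agrees with $X$ on $\Gamma(X)$, so
\begin{equation}\label{eq:copy}
\Delta(X)=\Delta(\zeta(Y))=\zeta(\Delta(Y))\;.
\end{equation}
If $\Delta(X)$ is $\bot$ or $\emptyset$, then so is $\Delta(Y)$, and we take the block $[\,]$ or $[\True:=\True]$, respectively.

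Otherwise, apply (\ref{eq:copy}) first with $Y=X$. An element occurring in $\Delta(X)$ lies both in $\Dom X$ and in the range of $\zeta$, so it is the value in $X$ of a term of $\Gamma(X)$. Hence some block over $\Gamma(X)$ proposes exactly $\Delta(X)$ in $X$. In any similar $Y$ this block proposes $\zeta^{-1}(\Delta(X))$, which is $\Delta(Y)$ by (\ref{eq:copy}).
\end{proof}

\subsection{Refined ASM Theorem}

\begin{theorem}[Refined ASM Theorem]\label{thm:main}
Let an algorithm satisfy Postulates \ref{P1} and \ref{P2}, Discrimination, and Limitation.
\begin{enumerate}
\item[\rm(a)] If it satisfies Symbolic Determination, then it has an equivalent clash-free ASM.
\item[\rm(b)] If it satisfies Determination, and its states interpret $=$ as total equality, then some clash-free ASM has the same update sets and explores, in each state $Y$, all of $\Gamma(Y)$ and otherwise only equations between terms of $\Gamma(Y)$.
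\end{enumerate}
\end{theorem}

\begin{proof}
For each state $X$ we take a condition $E_X$ and a block $R_X$ over $\Gamma(X)$. For~(a), $E_X$ is $\True$ and $R_X$ comes from Symbolic Determination. For~(b), $E_X$ is the conjunction of all equations and negated equations between terms of $\Gamma(X)$ that hold in $X$, and $R_X$ comes from Lemma~\ref{lem:block}. Either way, $X$ satisfies $E_X$, and $R_X$ serves every state that satisfies $\ell_1,\dots,\ell_n$ and $E_X$. Put
\begin{equation}\label{eq:rule}
P_X\;=\;\If\ell_1\Then\If\ell_2\Then\cdots\;\If\ell_n\Then\If E_X\Then R_X\;.
\end{equation}
By Limitation and the finiteness of $\U$, there are only finitely many different rules $P_X$. Let $P$ be their parallel composition, and run it in a state $Y$.

\emph{Exploration.} A rule $P_X$ evaluates $\ell_i$ only if $Y$ satisfies the preceding guards, and then $t_i\in\Gamma(Y)$ by Lemma~\ref{lem:guard}. In particular, it reaches $E_X$ and $R_X$ only if $\Gamma(X)\subseteq\Gamma(Y)$. So nothing outside $\Gamma(Y)$ is explored, except for the equations allowed in~(b). The rule $P_Y$ passes all its guards, so it explores all of $\Gamma(Y)$.

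\emph{Updates.} Every block that is executed serves $Y$, and at least one, $R_Y$, is executed. Hence $P$ serves $Y$.
\end{proof}

By Proposition~\ref{prop:nec}, part~(a) proves every true instance of the printed theorem. Part~(b) applies to exacting algorithms exactly as defined in \cite{BDG}, and Example~\ref{ex:hidden} shows that its equations cannot always be avoided.

\begin{example}
A numerical algorithm halts if $p=0$. Otherwise it tests $x/p>1$ and sets $y$ to the larger of $x/p$ and $1$. Omitting guards whose outcome is the same in all states that reach them, part~(a) gives
\[
\begin{array}{ll}
[ & \If p=0\Then[\,]\\
\| & \If\neg(p=0)\Then\If x/p>1\Then y:=x/p\\
\| & \If\neg(p=0)\Then\If\neg(x/p>1)\Then y:=1\quad]\;.
\end{array}
\]
When $p=0$, the last two rules are abandoned before they divide.
\qed\end{example}

\section{Partiality}\label{sec:part}

Part~(a) assumes nothing about equality, so it already covers states in which equality is partial. It remains to let the algorithm itself explore a term that has no value. Following \cite[Section~8.2]{BDG}, an algorithm or ASM \emph{hangs} in $X$ precisely when this happens. Such states have no successor, like terminal ones, but we write $\Delta(X)=\bullet$. Symbolic Determination is required only of states $X$ that do not hang.

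\begin{corollary}
Theorem~\ref{thm:main} holds for algorithms that may hang.
\end{corollary}

\begin{proof}
Keep the rules of the states that do not hang. For a hanging $X$, let $\ell_1,\dots,\ell_m$ be its answers to the terms that have values, in an order extending $\prec_X$. Let $u_1,\dots,u_k$ be the other terms of $\Gamma(X)$, and put
\[
P_X\;=\;\If\ell_1\Then\cdots\;\If\ell_m\Then[\,\If u_1\Then[\,]\;\|\cdots\|\;\If u_k\Then[\,]\,]\;.
\]
A term supplied by Discrimination has a value in $X$, so it is among the guards. As in Lemma~\ref{lem:guard}, then, this rule explores only terms of $\Gamma(Y)$ when run in $Y$. It explores all of $\Gamma(X)$ when run in $X$, and it never proposes an update. So $P$ has the required explore sets, hangs just when the algorithm does, and serves the other states as before.

Finally, no block is executed in a hanging state, so none clashes there. Indeed, let $Y$ answer like a non-hanging $X$. A $\prec_Y$-minimal term of $\Gamma(Y)\setminus\Gamma(X)$ would yield, by Discrimination, a term of $\Gamma(X)$ with opposite truth values in $X$ and $Y$. Thus $\Gamma(Y)\subseteq\Gamma(X)$, and all these terms have values in $Y$.
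\end{proof}

All that we have used of ``opposite truth values'' is that $X$ has an answer to $s$ which $Y$ does not satisfy. Discrimination may be weakened accordingly, to admit a test that succeeds in $X$ and hangs in $Y$.

\section{Case Selection}\label{sec:case}

In \cite[Section~9]{BDG}, there is a finite set $K$ of distinguished constants, with distinct values and always explored. A program may compare a term $t$ with them at the cost of exploring $t$ alone. Discrimination then asks for a term with different distinguished values in the two states.

To cover this setting, let the answer of $X$ to $t$ be $t=\kappa$ when $t$ has the value of $\kappa\in K$, and $\bigwedge_{\kappa\in K}\neg(t=\kappa)$ when its value is not distinguished. There are still finitely many possible answers, and a discriminating term still receives incompatible ones. Lemma~\ref{lem:guard} and Theorem~\ref{thm:main} follow by the same proofs.

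\section{Discussion}

The machine does not have to choose its next question from the set of states that remain possible. Every state can ask its own questions, because Discrimination stops a mistaken rule before it explores anything forbidden.

The resulting program is flat, and may repeat a test in many rules or use a data term as a guard. The equivalence of \cite{BDG} disregards this, since it records only which terms are explored. We make no claim about the order, number, or purpose of the accesses.

\end{document}
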